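\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\hat}{\widehat}

\title{Anchored TrIM: Iterated Mondrian Forests\\ Attain the Minimax Rate for Multi-Index Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The TrIM algorithm of Baptista, O'Reilly and Xie alternates between fitting a Mondrian forest and transforming the inputs by an estimate of the expected gradient outer product (EGOP). Its existing guarantee covers one iteration and has an exponent of order $1/d$, even if the regression function depends on only $s$ linear features of the $d$ inputs. We show that, after two changes to the algorithm, iteration removes $d$ from the exponent. With ordinary leaves, $O(\log\log n)$ iterations give the minimax risk $n^{-2\alpha/(2\alpha+s)}$ for smoothness $1<\alpha\le 3/2$. With polynomial leaves, a bounded number of iterations gives this risk for every $\alpha>1$, in time $n(\log n)^{O(1)}$, assuming only that the noise has bounded variance and the input density is bounded below. No logarithm is lost, and the algorithm does not know $s$ or $\alpha$. We also improve the rate for estimating the EGOP, and show that efficient statistical query algorithms cannot avoid a dependence on its smallest nonzero eigenvalue.
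\end{abstract}

\section{Introduction}

A regression function of $d$ variables and smoothness $\alpha$ can be estimated with mean squared error $n^{-2\alpha/(2\alpha+d)}$, and in general no better \citep{Stone}. In a \emph{multi-index model}, the function depends on its input only through the projection onto an unknown subspace $S$ of dimension $s$. The benchmark is then $n^{-2\alpha/(2\alpha+s)}$, and the difficulty is to reach it without searching over subspaces.

\citet{BOX} approach this problem with Mondrian forests \citep{RoyTeh,LRT}. Their \emph{Transformed Iterative Mondrian} (TrIM) algorithm fits a forest, uses difference quotients of the fit to estimate the EGOP
\[
H=\EE[\nabla f(X)\nabla f(X)^T],
\]
multiplies the inputs by this estimate, and fits again. For $\alpha=1+\beta$ with $\beta\le 1/2$, their main theorem states that one iteration gives, for $\tau\in(0,1)$ and with probability tending to one, a risk of order
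\begin{equation}\label{e:old}
n^{-\frac{2}{d+2}-\frac{2\beta(1-\tau)(d-s)}{(d+2)(d+2+2\beta)}}.
\end{equation}
There is a similar bound for $1/2<\beta\le 1$. In both cases the exponent is smaller than $4/(d+2)$ in absolute value, whatever $s$ is. They observe that further iterations help in experiments, and leave open the rate that iteration achieves and the number of iterations needed for an optimal guarantee.

We answer both questions for a version of TrIM with two changes. First, the original covariates remain available as split directions, at a lower rate than the learned ones. We call them the \emph{anchor}. Second, each difference quotient is taken at a randomly shifted, or \emph{jittered}, point. As in the theory of \citet{BOX}, each forest is trained on fresh data. Tuning parameters are chosen by validation.

Our first main result, Theorem \ref{t:const}, replaces \eqref{e:old} by the minimax rate
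\[
n^{-\frac{2+2\beta}{s+2+2\beta}}
\]
after $(d+1)\log\log n$ iterations. The second, Theorem \ref{t:poly}, fits a polynomial in each leaf. It gives the minimax rate for every $\alpha>1$ after $d+\lceil 1/(\alpha-1)\rceil$ iterations, in nearly linear time, and needs no regularity of the input density. For $d=50$, $s=2$ and $\beta=1$, the exponent improves from less than $0.07$ to $2/3$. Both theorems are oracle inequalities, so the multi-index model need only hold approximately.

The mechanism is a feedback between the two steps. If the current forest has $L^2$ error $r$, then the jittered matrix is within about $r$ of a matrix with range $S$. The next forest can therefore use cells that are much longer in the directions of $S^\perp$ without extra bias. This lowers its variance, and the resulting recursion for the error has the minimax rate as its fixed point. For ordinary leaves, the main technical step is to show that averaging over trees still cancels the first-order bias when the cells are long, oblique and cut by the boundary of the domain.

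\subsection{Related Work}

Minimax rates for Mondrian forests are due to \citet{MGS}, and \citet{CKU} reach higher smoothness by debiasing. These rates depend on $d$. \citet{OReilly} studies oblique Mondrian forests for multi-index models when the split directions are supplied from outside.

The closest work in method is the structure-adaptive approach of \citet{HJPS} and \citet{DJS}; see also \citet{MAVE}. These authors alternate between anisotropic local linear smoothing and estimation of $S$ from linear functionals of the gradient. The feedback described above is their idea, and our anchor plays the role of the identity term in their metric. \citet{DJS} estimate $S$ at rate $n^{-2/\max(3,s)}+n^{-1/2}$ up to logarithms. They assume $\alpha=2$, known $s$, noise with exponential moments and regularity conditions on the design. That subspace rate is sharper than the one we use, and in their setting it would suffice for an optimal plug-in regression estimate. \citet{YXKH} estimate $S$ at rate $n^{-1/2}$ for every $s$ when the input density is known. We borrow from them the use of a gradient smoothed at a fixed scale, and of two independent estimates of it in each outer product.

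The optimal regression rate can also be reached by aggregation or model selection over index directions \citep{GL,BB}, with a number of candidates whose exponent in $n$ grows with $d$. Inverse regression reaches it quickly, under conditions that tie the input distribution to $S$ \citep{KLV}. More recently, \citet{Kokot} analyze a localized EGOP iteration for estimation near a given point, and \citet{Zhu} prove subspace recovery from a kernel fit for polynomial targets on the Boolean cube. We know of no earlier procedure, forest or otherwise, proved to attain the minimax rate in nearly linear time for all $s$ and all $\alpha>1$ under an unknown general design.

\subsection{Outline}

Section \ref{s:setting} gives the assumptions and defines the forest and the gradient estimator. Section \ref{s:algo} describes the algorithm, and Section \ref{s:theory} states the upper and lower bounds. Section \ref{s:conclusion} lists what remains open. The proofs are in the appendices.

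\section{Regression setting and notation}\label{s:setting}

We observe $n$ independent copies of a pair $(X,Y)$ with $Y=f(X)+\varepsilon$. Let $Q=[0,1]^d$, let $\mu$ be the law of $X$, and let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $P_S$ for the orthogonal projection onto $S$. The singular values of a $d\times d$ matrix are $\sigma_1\ge\dots\ge\sigma_d$, and $\sigma_{d+1}=0$.

\begin{assumption}\label{a:basic}
We have $\mu(Q)=1$, and $\mu\ge p_0\vol$ on $Q$ for some $p_0>0$. Moreover $|f|\le L$ on $Q$, $\EE[\varepsilon\mid X]=0$ and $\EE[\varepsilon^2\mid X]\le\sigma^2$.
\end{assumption}

This is in force throughout. The next assumption is needed only for ordinary leaves and for estimating $H$.

\begin{assumption}\label{a:BV}
The measure $\mu$ has a density $p\le p_1$ which, extended by zero to $\RR^d$, satisfies $\int|p(x+u)-p(x)|\dint x\le C_p|u|$ for all $u\in\RR^d$.
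\end{assumption}

A positive Lipschitz density on $Q$, as assumed by \citet{BOX}, meets the conditions on $\mu$ in both assumptions.

\begin{definition}\label{d:class}
For $1\le s\le d$, $\alpha>1$ and $\kappa>0$, the class $\cF(s,\alpha,L,\kappa)$ consists of the functions $g\colon\RR^d\to\RR$ such that:
\begin{enumerate}
\item[(i)] $g(x)=g(P_Sx)$ for some subspace $S$ of dimension $s$;
\item[(ii)] $|g|\le L$ on $Q$, the derivatives of orders $1,\dots,\lceil\alpha\rceil-1$ have operator norm at most $L$, and the last of them is H\"older with exponent $\alpha+1-\lceil\alpha\rceil$ and constant $L$;
\item[(iii)] the matrix $G_0(g):=\int_Q\nabla g\nabla g^T\dint x$ satisfies $\sigma_s(G_0(g))\ge\kappa$.
\end{enumerate}
\end{definition}

For $\alpha=1+\beta\le2$, condition (ii) is the smoothness assumption of \citet{BOX}. Condition (iii) holds for some $\kappa>0$ exactly when $g$ varies on $Q$ along every direction of $S$, which their analysis also uses. The Taylor polynomial $\pi_x$ of $g$ at $x$ of degree $\lceil\alpha\rceil-1$ is, like $g$, invariant under translations by $S^\perp$. Hence
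\begin{equation}\label{e:taylor}
|g(y)-\pi_x(y)|\le L|P_S(y-x)|^\alpha .
\end{equation}

The symbol $\lesssim$ hides constants that depend only on $d,\alpha,L,\kappa,\sigma,p_0$, on the leaf degree $\ell$ defined below, and on $p_1,C_p$ when Assumption \ref{a:BV} is used. The threshold in ``$n$ large'' depends on the same quantities.

\subsection{Transformed Mondrian forests}

In a Mondrian process, each cell is split at a rate equal to the sum of its side lengths, by a uniformly chosen axis-parallel hyperplane. We stop the process at time one. We use the following properties of the resulting partition in dimension $D$ \citep[Fact 2, Propositions 1 and 2]{MGS}.
\begin{enumerate}
\item[(M1)] Its restriction to a smaller box is again a Mondrian partition. It can therefore be defined on all of $\RR^D$.
\item[(M2)] The cell containing a fixed point $z$ has the law of $z+\prod_{j=1}^D[-E_j^-,E_j^+]$, where the $E_j^\pm$ are independent standard exponential variables.
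\item[(M3)] The expected number of cells meeting a fixed axis-parallel unit cube is $2^D$.
\end{enumerate}

Given a symmetric matrix $A$ and rates $\lambda\ge0$ and $\rho\ge1$, define the features
\begin{equation}\label{e:features}
\Phi x=(\lambda Ax,\ \rho x)\in\RR^{2d}.
\end{equation}
An \emph{$(A,\lambda,\rho)$-tree} uses the partition of $\RR^d$ obtained by pulling back a Mondrian partition of $\RR^{2d}$ under $\Phi$. We write $Z_x$ for the cell containing $x$. Setting $\rho=0$ would give the trees of TrIM, and $\lambda=0$ gives a standard Mondrian tree with lifetime $\rho$. The prediction at $x$ is made in one of two ways.
\begin{itemize}
\item \emph{Ordinary leaves} return the mean response of the training points in $Z_x$, or zero if there are none.
\item \emph{Leaves of degree $\ell$} add the artificial observation $(x,0)$ to the training points in $Z_x$, fit a polynomial of degree at most $\ell$ by least squares, and return the fitted value at $x$. This is the prediction rule of \citet{Vovk} and \citet{AW}.
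\end{itemize}
An \emph{$(A,\lambda,\rho)$-forest} averages $M$ trees with independent partitions.

\subsection{Jittered estimation of the gradient outer product}

Fix $t\in(0,1/4]$ and let $Q_t=[t,1-t]^d$. Let $U$ be uniform on $[-t,t]^d$, and let $U^{(j)}$ be $U$ with its $j$-th coordinate set to zero. For a bounded function $h$ on $Q$ and $x\in Q_t$, define the vector $D_th(x,U)$ by
\[
(D_th(x,U))_j=\frac{h(x+U^{(j)}+te_j)-h(x+U^{(j)}-te_j)}{2t}.
\]
Taking $U=0$ gives the difference quotient of \citet{Trivedi} that TrIM uses. Put
\[
\nabla_th(x)=\EE D_th(x,U),\qquad G_t(h)=\int_{Q_t}\nabla_th\,\nabla_th^T\dint x .
\]
If $h$ is continuously differentiable, the fundamental theorem of calculus in the $j$-th coordinate gives
\begin{equation}\label{e:smooth}
\nabla_th(x)=\EE\nabla h(x+U).
\end{equation}
Thus $\nabla_tg(x)$ lies exactly in $S$ for $g\in\cF(s,\alpha,L,\kappa)$, at every step size.

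To estimate $G_t(h)$, draw independent \emph{probes} $(x_i,U_i,U_i')$, $i\le n$, with $x_i$ uniform on $Q$ and $U_i,U_i'$ independent copies of $U$. With $D_i=D_th(x_i,U_i)$ and $D_i'=D_th(x_i,U_i')$, set
\begin{equation}\label{e:Hhat}
\hat H_t(h)=\frac1{2n}\sum_{i:\,x_i\in Q_t}\bigl(D_iD_i'^T+D_i'D_i^T\bigr).
\end{equation}
This matrix is symmetric and has mean $G_t(h)$.

\section{Anchored TrIM}\label{s:algo}

Let $\Lambda$ be the set of powers of two in $[1,n]$.

\begin{algo}\label{alg}
Fix the leaf type, the number of trees $M$ and the number of iterations $K\le\log n$. Split off disjoint subsamples $\mathcal D_k,\mathcal V_k$, $k\le K$, each of size
\[
n_k=\lfloor n/(4(K-k+1)^2)\rfloor .
\]
Set $\hat f_0=0$. For $k=1,\dots,K$:
\begin{enumerate}
\item For each $t\le1/4$ with $1/t\in\Lambda$, compute $A_t=\hat H_t(\hat f_{k-1})$ from fresh probes.
\item For each such $t$, each $\lambda\in\Lambda\cup\{0\}$ and each $\rho\in\Lambda$, train an $(A_t,\lambda,\rho)$-forest on $\mathcal D_k$ and clip its values to $[-\log n,\log n]$.
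\item Let $\hat f_k$ be a clipped forest with the least squared error on $\mathcal V_k$.
\end{enumerate}
Return $\hat f_K$.
\end{algo}

The subsamples fit into the data because $\sum_j 1/(2j^2)<1$. Later iterations receive more data, which is how we avoid losing a factor of $K$. The first iteration has $A_t=0$ and fits a standard Mondrian forest. The algorithm computes no eigenvectors of $A_t$ and selects no rank.

\begin{remark}[Reasons for the two changes]\label{r:why}
Suppose $\rho=0$ and $A$ has range $T$. The forest is then a function of $P_Tx$, so the next matrix $G_t$ has range inside $T$, and an error in $T$ is never corrected. If $f$ is linear with gradient outside $T$, the bias stays bounded away from zero however large $\lambda$ is. Our bias bound accounts for this through a term $\|A-G\|/\rho$, where $G$ has range $S$. The oblique forest bound quoted by \citet[Appendix B]{BOX} has no such term, so we prove all risk bounds directly.

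Without jitter, the difference quotients of $g$ itself leave $S$. For $g(x)=z^3$ with $z=x_1+2x_2$, they equal $(3z^2+t^2,\,6z^2+8t^2)$, which is not parallel to $(1,2)$. This forces $t\to0$, and the error of the forest is then amplified by $1/t$.
\end{remark}

\section{Theoretical Results}\label{s:theory}

We begin with one bound for each step of the iteration. The first says that the matrix is as accurate as the forest it is computed from.

\begin{prop}\label{p:matrix}
There is a dyadic $t_0\le1/4$, depending only on $d,\alpha,L,\kappa$, with the following property. For $g\in\cF(s,\alpha,L,\kappa)$, the matrix $G=G_{t_0}(g)$ has range $S$, $\|G\|\le L^2$ and $\sigma_s(G)\ge\kappa/2$. Moreover, let $h\colon Q\to[-\log n,\log n]$ be fixed, $r=\|h-g\|_\mu$ and $\xi_n=n^{-1/2}(\log n)^{5/2}$. With probability at least $1-2d^2/n$,
\[
\|\hat H_{t_0}(h)-G\|\lesssim r+r^2+\xi_n,\qquad \sigma_{s+1}(\hat H_{t_0}(h))\lesssim r^2+\xi_n .
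\]
\end{prop}

The second bounds the risk of a forest in terms of the accuracy of its matrix.

\begin{prop}\label{p:forest}
Let $g$ and $G$ be as in Proposition \ref{p:matrix}, and let $A$ be a fixed symmetric matrix. Put
\[
\Delta=\|f-g\|_\mu,\qquad\delta=\|A-G\|,\qquad\eta=\sigma_{s+1}(A).
\]
Let $\hat f$ be an $(A,\lambda,\rho)$-forest trained on $m$ observations, and let $R=\EE\|\hat f-f\|_\mu^2$. In (i) and (ii), assume $\lambda\ge1$ and $\delta\le\min(1,\kappa/4)$, and set $v=(\lambda+\rho)^s(\rho+\lambda\delta)^{d-s}/m$.
\begin{enumerate}
\item[(i)] With leaves of degree $\ell\ge\lceil\alpha\rceil-1$, we have $R\lesssim\Delta^2+(1/\lambda+\delta/\rho)^{2\alpha}+v$.
\item[(ii)] With ordinary leaves, $\alpha\le2$ and Assumption \ref{a:BV},
\[
R\lesssim\Delta^2+\frac1{\lambda^{2\alpha}}+\frac{\delta^2}{\rho^2}+\frac{\rho}{\lambda^3}+\frac{\eta^{3/2}}{\lambda^{1/2}\rho^{3/2}}+\frac1{M\lambda^2}+v .
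\]
\item[(iii)] If $\lambda=0$, then $R\lesssim\Delta^2+\rho^{-2\alpha}+\rho^d/m$ with leaves of degree $\ell\ge\lceil\alpha\rceil-1$, and $R\lesssim\Delta^2+\rho^{-2}+\rho^d/m$ with ordinary leaves.
\end{enumerate}
\end{prop}

These are proved in Appendices \ref{app:matrix} and \ref{app:forest}. Combining them gives our main results, proved in Appendix \ref{app:main}. Expectations are over the data, the partitions and the probes.

\begin{theorem}[Ordinary leaves]\label{t:const}
Suppose Assumptions \ref{a:basic} and \ref{a:BV} hold, and let $\beta\in(0,1/2]$ and $\theta=d/(d+1)$. Run Algorithm \ref{alg} with ordinary leaves, $M\ge n^{1/4}$ and $1\le K\le\log n$. For $n$ large and every $g\in\cF(s,1+\beta,L,\kappa)$,
\[
\EE\|\hat f_K-f\|_\mu^2\lesssim n^{\theta^K}\Bigl(\|f-g\|_\mu^2+n^{-\frac{2+2\beta}{s+2+2\beta}}\Bigr).
\]
In particular, if $f\in\cF(s,1+\beta,L,\kappa)$ and $K\ge(d+1)\log\log n$, then
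\[
\EE\|\hat f_K-f\|_\mu^2\lesssim n^{-\frac{2+2\beta}{s+2+2\beta}} .
\]
\end{theorem}

For $\beta>1/2$, the case $\beta=1/2$ applies and gives $n^{-3/(s+3)}$. This is faster than the rate $n^{-2/(s+2)}$ suggested by \citet{BOX} as the target of iteration, but it is not minimax. The limitation comes from the boundary term $\rho/\lambda^3$, which also appears for standard Mondrian forests \citep{MGS}. Polynomial leaves remove it.

\begin{theorem}[Polynomial leaves]\label{t:poly}
Suppose Assumption \ref{a:basic} holds, and let $\alpha>1$. Run Algorithm \ref{alg} with leaves of degree $\ell\ge\lceil\alpha\rceil-1$, any $M\ge1$, and $d+\lceil1/(\alpha-1)\rceil\le K\le\log n$. For $n$ large and every $g\in\cF(s,\alpha,L,\kappa)$,
\[
\EE\|\hat f_K-f\|_\mu^2\lesssim\|f-g\|_\mu^2+n^{-\frac{2\alpha}{2\alpha+s}} .
\]
With either leaf type, the algorithm can be run in an expected number $Mn(\log n)^{O(1)}$ of arithmetic operations and random draws.
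\end{theorem}

With $M=1$ and $K=\lfloor\log n\rfloor$, a single estimator therefore adapts in nearly linear time to all $s$, all $\alpha\in(1,\ell+1]$, and the remaining parameters.

The final forest also yields a better estimate of the EGOP itself (Appendix \ref{app:egop}).

\begin{corollary}\label{c:egop}
Suppose Assumptions \ref{a:basic} and \ref{a:BV} hold and $f\in\cF(s,1+\beta,L,\kappa)$ with $\beta\le1/2$. Let $\hat f$ be the estimator of Theorem \ref{t:const} with $K\ge(d+1)\log\log n$, clipped to $[-L,L]$. Let $\widetilde H$ be the matrix \eqref{e:Hhat} with $h=\hat f$, $t=n^{-1/(s+2+2\beta)}$, and points $x_i$ drawn from $\mu$ independently of $\hat f$. Then, for $n$ large,
\[
\EE\|\widetilde H-H\|\lesssim n^{-\frac{2\beta}{s+2+2\beta}} .
\]
\end{corollary}

The rate of \citet{BOX} is $n^{-\beta/(d+2+2\beta)}$. The corollary replaces $d$ by $s$ and doubles the exponent. For $\beta>1/2$ it gives $n^{-1/(s+3)}$ in place of their $n^{-3/(4d+12)}$.

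\subsection{Lower bounds}

Condition (iii) of Definition \ref{d:class} does not make the problem statistically easier, so the rates in Theorems \ref{t:const} and \ref{t:poly} cannot be improved.

\begin{prop}\label{p:minimax}
Let $\mu$ be uniform, let $\varepsilon\sim N(0,\sigma^2)$ with $\sigma>0$ be independent of $X$, and let $\kappa$ be small enough in terms of $d,\alpha,L$. Every estimator satisfies
\[
\sup_{f\in\cF(s,\alpha,L,\kappa)}\EE\|\hat f-f\|_\mu^2\gtrsim n^{-\frac{2\alpha}{2\alpha+s}} .
\]
\end{prop}

One might hope for a fast algorithm whose guarantee does not depend on $\kappa$ at all. This is impossible in the statistical query model of \citet{Kearns}. There, an algorithm has no access to the sample. It adaptively chooses $q$ functions $\phi$ with $|\phi|\le1$, and receives each $\EE\phi(X,Y)$ up to an adversarial error of at most $\tau\le1$.

\begin{prop}\label{p:SQ}
For every such algorithm, possibly randomized, there are $\kappa>0$, a function $f\in\cF(1,\alpha,L,\kappa)$ and admissible answers such that, with $\mu$ uniform and $Y\in\{-1,1\}$,
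\[
\EE\|\hat f-f\|_\mu^2\ge c\,(q/\tau^2)^{-\frac{2\alpha}{2\alpha+d}},
\]
where $c>0$ depends only on $d,\alpha,L$.
\end{prop}

If $q$ and $1/\tau$ are bounded by a power of $n$ that does not grow with $d$, the worst-case exponent is thus of order $1/d$, even for single-index functions. The proof (Appendix \ref{app:lower}) is the orthogonality argument of \citet{Blum}, applied to periodic ridge functions as in \citet{Shamir}.

\section{Conclusion and Future Directions}\label{s:conclusion}

With an anchor and jittered differences, iterating TrIM attains the minimax rate in the dimension of the relevant subspace. The guarantee concerns this modified algorithm. We have not determined the rate of unmodified TrIM, or of a version that reuses the same observations in every iteration. For ordinary leaves our bound is minimax only when $\beta\le1/2$, and we do not claim that the rate in Corollary \ref{c:egop} is optimal.

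Our constants grow at least exponentially in $d$, so the results describe fixed $d$ and large $n$, and we report no experiments. It would be useful to find the smallest $\kappa$, as a function of $n$, for which the minimax rate is attainable in nearly linear time.

\begin{thebibliography}{99}
\small
\bibitem[Azoury and Warmuth(2001)]{AW} K. S. Azoury and M. K. Warmuth. Relative loss bounds for on-line density estimation with the exponential family of distributions. \emph{Machine Learning} 43, 2001.
\bibitem[Baptista et~al.(2024)]{BOX} R. Baptista, E. O'Reilly and Y. Xie. TrIM: Transformed iterative Mondrian forests for gradient-based dimension reduction and high-dimensional regression. arXiv:2407.09964, 2024.
\bibitem[Baraud and Birg\'e(2014)]{BB} Y. Baraud and L. Birg\'e. Estimating composite functions by model selection. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50, 2014.
\bibitem[Blum et~al.(1994)]{Blum} A. Blum, M. Furst, J. Jackson, M. Kearns, Y. Mansour and S. Rudich. Weakly learning DNF and characterizing statistical query learning using Fourier analysis. \emph{STOC}, 1994.
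\bibitem[Cattaneo et~al.(2023)]{CKU} M. D. Cattaneo, J. M. Klusowski and W. G. Underwood. Inference with Mondrian random forests. arXiv:2310.09702, 2023.
\bibitem[Dalalyan et~al.(2008)]{DJS} A. S. Dalalyan, A. Juditsky and V. Spokoiny. A new algorithm for estimating the effective dimension-reduction subspace. \emph{J. Mach. Learn. Res.} 9, 2008.
\bibitem[Forster and Warmuth(2002)]{FW} J. Forster and M. K. Warmuth. Relative expected instantaneous loss bounds. \emph{J. Comput. System Sci.} 64, 2002.
\bibitem[Ga\"iffas and Lecu\'e(2007)]{GL} S. Ga\"iffas and G. Lecu\'e. Optimal rates and adaptation in the single-index model using aggregation. \emph{Electron. J. Stat.} 1, 2007.
\bibitem[Gy\"orfi et~al.(2002)]{Gyorfi} L. Gy\"orfi, M. Kohler, A. Krzy\.zak and H. Walk. \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, 2002.
\bibitem[Hristache et~al.(2001)]{HJPS} M. Hristache, A. Juditsky, J. Polzehl and V. Spokoiny. Structure adaptive approach for dimension reduction. \emph{Ann. Statist.} 29, 2001.
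\bibitem[Kearns(1998)]{Kearns} M. Kearns. Efficient noise-tolerant learning from statistical queries. \emph{J. ACM} 45, 1998.
\bibitem[Klock et~al.(2021)]{KLV} T. Klock, A. Lanteri and S. Vigogna. Estimating multi-index models with response-conditional least squares. \emph{Electron. J. Stat.} 15, 2021.
\bibitem[Kokot et~al.(2026)]{Kokot} A. Kokot, A. Hemmady, V. Thiyageswaran and M. Meila. Local EGOP for continuous index learning. arXiv:2601.07061, 2026.
\bibitem[Lakshminarayanan et~al.(2014)]{LRT} B. Lakshminarayanan, D. M. Roy and Y. W. Teh. Mondrian forests: Efficient online random forests. \emph{NeurIPS}, 2014.
\bibitem[Mourtada et~al.(2020)]{MGS} J. Mourtada, S. Ga\"iffas and E. Scornet. Minimax optimal rates for Mondrian trees and forests. \emph{Ann. Statist.} 48, 2020.
\bibitem[Mourtada et~al.(2021)]{MVZ} J. Mourtada, T. Va\v{s}kevi\v{c}ius and N. Zhivotovskiy. Distribution-free robust linear regression. arXiv:2102.12919, 2021.
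\bibitem[O'Reilly(2024)]{OReilly} E. O'Reilly. Statistical advantages of oblique randomized decision trees and forests. arXiv:2407.02458, 2024.
\bibitem[Roy and Teh(2008)]{RoyTeh} D. M. Roy and Y. W. Teh. The Mondrian process. \emph{NeurIPS}, 2008.
\bibitem[Shamir(2018)]{Shamir} O. Shamir. Distribution-specific hardness of learning neural networks. \emph{J. Mach. Learn. Res.} 19, 2018.
\bibitem[Stone(1982)]{Stone} C. J. Stone. Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1982.
\bibitem[Trivedi et~al.(2014)]{Trivedi} S. Trivedi, J. Wang, S. Kpotufe and G. Shakhnarovich. A consistent estimator of the expected gradient outerproduct. \emph{UAI}, 2014.
\bibitem[Vovk(2001)]{Vovk} V. Vovk. Competitive on-line statistics. \emph{Int. Stat. Rev.} 69, 2001.
\bibitem[Xia et~al.(2002)]{MAVE} Y. Xia, H. Tong, W. K. Li and L.-X. Zhu. An adaptive estimation of dimension reduction space. \emph{J. R. Stat. Soc. B} 64, 2002.
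\bibitem[Yuan et~al.(2023)]{YXKH} G. Yuan, M. Xu, S. Kpotufe and D. Hsu. Efficient estimation of the central mean subspace via smoothed gradient outer products. arXiv:2312.15469, 2023.
\bibitem[Zhu et~al.(2026)]{Zhu} L. Zhu, D. Davis, D. Drusvyatskiy and M. Fazel. Average gradient outer product in kernel regression provably recovers the central subspace for multi-index models. arXiv:2605.15082, 2026.
\end{thebibliography}

\appendix

\section{Accuracy of the Matrix: Proof of Proposition \ref{p:matrix}}\label{app:matrix}

Let $\beta=\min(\alpha-1,1)$. By \eqref{e:smooth}, we have $\nabla_tg\in S$, $|\nabla_tg|\le L$ and $|\nabla_tg-\nabla g|\le L(\sqrt d\,t)^\beta$. Since $\vol(Q\setminus Q_t)\le2dt$,
\[
\|G_t(g)-G_0(g)\|\le2L^2(\sqrt d\,t)^\beta+2dL^2t .
\]
Choose $t_0$ so that this is at most $\kappa/2$. The claims about $G$ follow.

Put $\varphi=h-g$. For $x\in Q_t$, the points $x+U^{(j)}\pm te_j$ lie in $Q$. Jensen's inequality and a change of variables give, for every $t$,
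\begin{equation}\label{e:Dbound}
\int_{Q_t}|\nabla_t\varphi|^2\dint x\le\int_{Q_t}\EE|D_t\varphi(x,U)|^2\dint x\le\frac d{t^2}\int_Q\varphi^2\dint x\le\frac{dr^2}{p_0t^2}.
\end{equation}
Expanding $\nabla_{t_0}h=\nabla_{t_0}g+\nabla_{t_0}\varphi$ and using Cauchy--Schwarz yields $\|G_{t_0}(h)-G\|\lesssim r+r^2$. For a unit vector $w\in S^\perp$,
\[
w^TG_{t_0}(h)w=\int_{Q_{t_0}}\langle w,\nabla_{t_0}\varphi\rangle^2\dint x\lesssim r^2 .
\]
As $G_{t_0}(h)$ is positive semidefinite, the min-max principle gives $\sigma_{s+1}(G_{t_0}(h))\lesssim r^2$.

Each entry of $\hat H_{t_0}(h)$ is an average of $n$ independent terms bounded by $(\log n)^2/t_0^2$. By Hoeffding's inequality, it differs from its mean by more than $\sqrt2\,\xi_n/t_0^2$ with probability at most $2/n$. A union bound gives $\|\hat H_{t_0}(h)-G_{t_0}(h)\|\lesssim\xi_n$ with probability at least $1-2d^2/n$. Singular values are $1$-Lipschitz in the operator norm, so both bounds follow. \qed

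\section{Risk of a Transformed Forest: Proof of Proposition \ref{p:forest}}\label{app:forest}

\subsection{Size and number of cells}

By (M2), for fixed $x$ we may write
\begin{equation}\label{e:cell}
Z_x=x+\{w:\lambda Aw\in B_1,\ \rho w\in B_2\},
\end{equation}
where $B_1,B_2$ are independent boxes of the form $\prod_{j\le d}[-E_j^-,E_j^+]$. Let $W$ be the sum of the $4d$ exponential variables, and let $E_{\min}$ be their minimum. All moments of $W$ are finite.

A difference $w$ of two points of $Z_x$ satisfies $|w|\le W/\rho$ and $\lambda|Aw|\le W$. Since $|P_Sw|\le(2/\kappa)|Gw|\le(2/\kappa)(|Aw|+\delta|w|)$,
\begin{equation}\label{e:diam}
\diam Z_x\le\frac W\rho,\qquad\diam P_SZ_x\le\frac{2W}\kappa\Bigl(\frac1\lambda+\frac\delta\rho\Bigr).
\end{equation}

Let $N$ be the number of cells meeting $Q$. The singular values of $\Phi$ satisfy $\sigma_j(\Phi)\le\rho+\lambda\sigma_j(A)$. The set $\Phi Q$ lies in a $d$-dimensional rectangle with sides $2\sqrt d\,\sigma_j(\Phi)$. This rectangle can be cut into $\prod_j\lceil2d\sigma_j(\Phi)\rceil$ pieces of diameter at most one, each contained in an axis-parallel unit cube. By (M1) and (M3), $\EE N\lesssim\prod_j(\rho+\lambda\sigma_j(A))$. Now $\sigma_j(A)\le L^2+\delta$ for $j\le s$, and $\sigma_j(A)\le\delta$ for $j>s$. Therefore
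\begin{equation}\label{e:count}
\EE N/m\lesssim v\quad\text{in cases (i) and (ii)},\qquad\EE N\lesssim\rho^d\quad\text{in case (iii)}.
\end{equation}

\subsection{Polynomial leaves}

We use a leave-one-out argument in the manner of \citet{FW} and \citet{MVZ}. Fix a partition. Let $V$ be the space of functions on $Q$ that are polynomials of degree at most $\ell$ on each cell, so that $\dim V\le N\binom{d+\ell}d$.

Take $m+1$ observations, and let $\Pi$ be the orthogonal projection of $\RR^{m+1}$ onto $\{(\pi(X_i))_i:\pi\in V\}$. The tree trained on all observations but the $i$-th predicts $\sum_{j\ne i}\Pi_{ij}Y_j$ at $X_i$. With $\mathbf f=(f(X_i))_i$, its error is
\[
(\Pi\mathbf f-\mathbf f)_i-\Pi_{ii}f(X_i)+\sum_{j\ne i}\Pi_{ij}\varepsilon_j .
\]
We have $\sum_{i,j}\Pi_{ij}^2=\operatorname{tr}\Pi\le\dim V$. Given the inputs, the expected sum of squared errors is therefore at most
\[
2\sum_i(\pi(X_i)-f(X_i))^2+(2L^2+\sigma^2)\dim V
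\]
for every $\pi\in V$. By exchangeability, the risk of the tree is at most
\[
2\inf_{\pi\in V}\|\pi-f\|_\mu^2+\frac{(2L^2+\sigma^2)\dim V}{m+1}.
\]
On each cell, take $\pi$ to be the Taylor polynomial of $g$ at some point of the cell. By \eqref{e:taylor}, $|\pi(x)-g(x)|\le L(\diam P_SZ_x)^\alpha$. Average over the partition and apply \eqref{e:diam} and \eqref{e:count}. This proves (i) and the first part of (iii) for one tree. By convexity, the bounds also hold for the forest.

\subsection{Ordinary leaves}

For a function $h$, write $\bar h(x)=\EE[h(X)\mid X\in Z_x]$, with the partition held fixed. If a cell $Z$ contains $N_Z$ training points, the conditional mean square of the difference between the tree and $\bar f$ on $Z$ is at most $2(L^2+\sigma^2)/(N_Z+1)$. This includes the case $N_Z=0$. Since $\EE[1/(N_Z+1)]\le1/(m\mu(Z))$, the expected squared $L^2(\mu)$ distance from the tree to $\bar f$ is at most $2(L^2+\sigma^2)\EE N/m$.

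The map $h\mapsto\bar h$ is a contraction of $L^2(\mu)$, so replacing $f$ by $g$ costs $O(\Delta^2)$. The $M$ partitions are independent, and hence
\begin{equation}\label{e:decomp}
R\lesssim\Delta^2+\frac{\EE N}m+\frac1M\EE\|\bar g-g\|_\mu^2+\|\EE\bar g-g\|_\mu^2 .
\end{equation}
We have $|\bar g(x)-g(x)|\le L\diam P_SZ_x$. With \eqref{e:diam} and \eqref{e:count}, this proves the second part of (iii). In case (ii), it bounds the third term of \eqref{e:decomp} by a multiple of $1/(M\lambda^2)+\delta^2/\rho^2$. It remains to show that
\begin{equation}\label{e:bias}
\|\EE\bar g-g\|_\mu^2\lesssim\frac1{\lambda^{2\alpha}}+\frac{\delta^2}{\rho^2}+\frac{\eta^{3/2}}{\lambda^{1/2}\rho^{3/2}}+\frac\rho{\lambda^3}.
\end{equation}

Let $T$ be spanned by $s$ orthonormal eigenvectors of $A$ whose eigenvalues are largest in absolute value, and put $A'=P_TA=AP_T$. Then $\|A-A'\|=\eta\le\delta$ and $\sigma_s(A)\ge\kappa/4$. Consequently
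\begin{equation}\label{e:T}
|P_Tw|\le\frac4\kappa|A'w|\le\frac4\kappa|Aw|,\qquad\|P_SP_{T^\perp}\|\le\frac2\kappa\|GP_{T^\perp}\|\le\frac{4\delta}\kappa .
\end{equation}

\paragraph{Step 1: reduction to a centroid.}
Fix $x\in Q$ and put $\Omega=(Z_x\cap Q)-x$. This convex set contains the origin and almost surely has positive volume. Let $c(\Omega)$ be the mean of $P_Tw$ when $w$ has density proportional to $p(x+w)$ on $\Omega$.

Since $\nabla g(x)\in S$, the bounds \eqref{e:taylor} and \eqref{e:T} give
\[
\bigl|g(x+w)-g(x)-\langle\nabla g(x),P_Tw\rangle\bigr|\lesssim|P_Sw|^\alpha+\delta|w| .
\]
Average over $w$ and over the cell, and use \eqref{e:diam} and $\delta/\rho\le1$. We obtain
\begin{equation}\label{e:step1}
|\EE\bar g(x)-g(x)|\lesssim|\EE c(\Omega)|+\lambda^{-\alpha}+\delta/\rho .
\end{equation}

\paragraph{Step 2: replacing $A$ by $A'$.}
Define $\Omega'$ like $\Omega$, with $A'$ in place of $A$ in \eqref{e:cell} and the same boxes. Put $\zeta=\lambda\eta W/(\rho E_{\min})$.

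If $w\in\Omega$, then $|\lambda(A-A')w|\le\zeta E_{\min}$. Since $B_1$ is convex and contains the ball of radius $E_{\min}$ about the origin, $\lambda A'w\in(1+\zeta)B_1$. All the constraints defining $\Omega$ and $\Omega'$ are convex and hold at the origin, so $w/(1+\zeta)\in\Omega\cap\Omega'$. The same argument applies to $w\in\Omega'$.

It follows that $\Omega\cap\Omega'$ occupies a fraction at least $(1+\zeta)^{-d}\ge1-d\zeta$ of the volume of each set. Because $p_0\le p\le p_1$ on $Q$, the two laws of $w$ are within total variation distance
\[
\min(1,\,2d\zeta p_1/p_0)\lesssim\zeta^{3/4}.
\]
By \eqref{e:T}, $|P_Tw|\le4W/(\kappa\lambda)$ on both sets. The variable $E_{\min}$ is exponential, so it has negative moments of every order less than one. H\"older's inequality then gives $\EE[W^{7/4}E_{\min}^{-3/4}]<\infty$, and
\begin{equation}\label{e:step2}
\EE|c(\Omega)-c(\Omega')|\lesssim\lambda^{-1}(\lambda\eta/\rho)^{3/4}.
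\end{equation}

\paragraph{Step 3: cancellation.}
Let $C=\{u\in T:\lambda A'u\in B_1\}$ and $\varrho=\sup_{u\in C}|u|$. By \eqref{e:T}, $\varrho\le4W/(\kappa\lambda)$. The set $C$ has the same law as $-C$, so its Lebesgue centroid $c_0$ in $T$ has mean zero.

Take a Mondrian partition of $\RR^d$ with lifetime $\rho$, independent of $B_1$, and let $\Gamma_x$ be its cell containing $x$. For each $x$, the cell $\Gamma_x$ has the law of $x+B_2/\rho$. We may therefore compute $\EE c(\Omega')$ from
\[
\Omega'=\{w:P_Tw\in C,\ x+w\in\Gamma_x\cap Q\},
\]
using the same $B_1$ and the same partition for all $x$.

For a cell $\Gamma$ and $z\in T$, put $p_\Gamma=p1_\Gamma$ and $q_\Gamma(z)=\int_{T^\perp}p_\Gamma(z+y)\dint y$, with $q_\Gamma=p_\Gamma$ if $s=d$. Then $c(\Omega')$ is the mean of the probability density on $C$ proportional to $u\mapsto q_{\Gamma_x}(P_Tx+u)$. Let $\chi(x)\le2$ be the $L^1$ distance from this density to the uniform density on $C$. Then
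\begin{equation}\label{e:chi}
|c(\Omega')-c_0|^2\le\varrho^2\chi(x)^2\le2\varrho^2\chi(x).
\end{equation}
In any normed space, $\bigl\|a/\|a\|-b/\|b\|\bigr\|\le2\|a-b\|/\|b\|$. We apply this in $L^1(C)$, with $b$ the constant $q_{\Gamma_x}(P_Tx)$, which is positive for $\mu$-almost every $x$:
\[
\chi(x)\le\frac2{\vol_TC}\int_C\frac{|q_{\Gamma_x}(P_Tx+u)-q_{\Gamma_x}(P_Tx)|}{q_{\Gamma_x}(P_Tx)}\dint u .
\]
Fix $u\in C$ and integrate the ratio against $p(x)\dint x$, one cell at a time. Integration over $T^\perp$ cancels the denominator, so the result is at most
\[
\sum_\Gamma\int_T|q_\Gamma(z+u)-q_\Gamma(z)|\dint z\le\int\sum_\Gamma|p_\Gamma(x+u)-p_\Gamma(x)|\dint x .
\]
The last integrand is at most $|p(x+u)-p(x)|+2p(x)1\{x+u\notin\Gamma_x\}$. By (M2), the event in the indicator has probability at most $\rho\sqrt d\,|u|$. Assumption \ref{a:BV} now gives
\[
\EE\Bigl[\int\chi\dint\mu\Bigm|B_1\Bigr]\le2(C_p+2\sqrt d\,\rho)\varrho .
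\]
Using $\EE c_0=0$, Jensen's inequality and \eqref{e:chi}, we conclude that
\begin{equation}\label{e:step3}
\int|\EE c(\Omega')|^2\dint\mu\le\EE\int|c(\Omega')-c_0|^2\dint\mu\lesssim\rho\,\EE\varrho^3\lesssim\rho/\lambda^3 .
\end{equation}
Together, \eqref{e:step1}, \eqref{e:step2} and \eqref{e:step3} prove \eqref{e:bias}. \qed

\section{Proofs of Theorem \ref{t:const} and Theorem \ref{t:poly}}\label{app:main}

\subsection{One iteration}

We need a version of the usual hold-out inequality \citep[Chapter 7]{Gyorfi} for noise with only two moments.

\begin{lemma}\label{l:holdout}
Let $h_1,\dots,h_J$ be fixed functions bounded by $b\ge L$, and let $\hat h$ minimize the squared error among them on $m$ observations. Then
\[
\EE\|\hat h-f\|_\mu^2\le2\min_i\|h_i-f\|_\mu^2+4(b^2+\sigma^2)J/m .
\]
\end{lemma}

\begin{proof}
Let $a_i=\|h_i-f\|_\mu^2$, and let $\hat a_i$ be the sample mean of
\[
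(Y-h_i(X))^2-(Y-f(X))^2=(h_i-f)(X)\,\bigl((h_i-f)(X)-2\varepsilon\bigr).
\]
Then $\EE\hat a_i=a_i$ and $\operatorname{Var}\hat a_i\le4(b^2+\sigma^2)a_i/m$. The selected index minimizes $\hat a_i$, so for every $i$,
\[
\|\hat h-f\|_\mu^2\le2\hat a_i+\sum_l(a_l-2\hat a_l)_+ .
\]
A term with $a_l=0$ vanishes almost surely. Otherwise $(a_l-2\hat a_l)_+\le(a_l-\hat a_l)^2/a_l$. Taking expectations finishes the proof.
\end{proof}

Set $\alpha=1+\beta$ in the case of Theorem \ref{t:const}, and write
\[
\lambda_n=n^{\frac1{2\alpha+s}},\qquad r_n=\lambda_n^{-\alpha},\qquad\Delta=\|f-g\|_\mu,\qquad B=\Delta^2+r_n^2,\qquad R_k=\EE\|\hat f_k-f\|_\mu^2 .
\]
Note that $\lambda_n^s/n=r_n^2$. Take $n$ so large that $\log n\ge L$, $1/t_0\le n$ and $\xi_n\le r_n$. In particular, clipping does not increase the risk.

Consider iteration $k$ and put $j=K-k+1$, so that $1/n_k\lesssim j^2/n$. Let
\[
a=\max(r_n,\|\hat f_{k-1}-g\|_\mu),\qquad\text{so that}\qquad\EE a^2\le2(R_{k-1}+B).
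\]
Condition on $\hat f_{k-1}$ and on the probes of iteration $k$. There are $O(\log^3n)$ candidate forests. By Lemma \ref{l:holdout}, the conditional risk of $\hat f_k$ is at most twice that of any one candidate, plus $O(j^2\log^5n/n)=O(j^2r_n^2)$. The candidate may depend on the variables we have conditioned on.

We always choose a candidate with $t=t_0$. The event on which Proposition \ref{p:matrix} fails contributes $O(\log^2n/n)=O(r_n^2)$ to $R_k$. Off that event, there is a constant $a_0\in(0,1]$ such that $a\le a_0$ implies
\begin{equation}\label{e:good}
\delta\le\min(1,\kappa/4),\qquad\delta\lesssim a,\qquad\eta\lesssim a^2+\xi_n ,
\end{equation}
where $\delta$ and $\eta$ refer to $A=A_{t_0}$. Finally, rounding $\lambda,\rho\in[1,n]$ down to $\Lambda$ changes the bounds of Proposition \ref{p:forest} by constant factors. We may therefore choose these rates anywhere in $[1,n]$.

\subsection{Proof of Theorem \ref{t:const}}

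We claim that some candidate has conditional risk
\begin{equation}\label{e:claim}
\lesssim\Delta^2+j^2r_n^{2(1-\theta)}a^{2\theta}.
\end{equation}
If $a>a_0$, take $\lambda=0$ and $\rho=n^{1/(d+2)}$. Proposition \ref{p:forest}(iii) gives $\Delta^2+j^2n^{-2/(d+2)}$. This suffices because $n^{-2/(d+2)}\le n^{-1/(d+1)}\le r_n^{2(1-\theta)}$.

If $a\le a_0$, take
\[
\rho=(a/r_n)^{2/(d+1)},\qquad\lambda=(\rho/a)^{1/\alpha}.
\]
Then $1\le\rho\le a/r_n$ and $1\le\lambda\le\lambda_n$. Moreover
\[
a^2/\rho=r_n^2\rho^d=r_n^{2(1-\theta)}a^{2\theta}.
\]
We compare the terms of Proposition \ref{p:forest}(ii) with this quantity, using \eqref{e:good}, $\alpha\le3/2$ and $s\ge1$.
\begin{itemize}
\item We have $\lambda^{-2\alpha}=a^2/\rho^2$, $\delta^2/\rho^2\lesssim a^2/\rho^2$ and $\rho\lambda^{-3}\le\rho\lambda^{-2\alpha}=a^2/\rho$.
\item Since $\lambda^{2\alpha-2}\le n^{1/4}\le M$, we have $1/(M\lambda^2)\le\lambda^{-2\alpha}$.
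\item Since $\lambda^{2\alpha-1/2}\le n^{5/8}\lesssim\xi_n^{-3/2}$, we have $\eta^{3/2}\lambda^{-1/2}\rho^{-3/2}\lesssim a^3/\rho+\lambda^{-2\alpha}$.
\item Since $\lambda\delta\lesssim\lambda^\alpha a=\rho$, we have $v\lesssim j^2\lambda_n^s\rho^d/n=j^2r_n^2\rho^d$.
\end{itemize}
This proves \eqref{e:claim}.

Take expectations. By Jensen's inequality and $r_n^2\le B$, there is a constant $C\ge1$ such that
\[
1+R_k/B\le Cj^2(1+R_{k-1}/B)^\theta .
\]
Taking logarithms and iterating from $k=K$ down to $k=1$ gives
\[
\log(1+R_K/B)\le\sum_{j\ge1}\theta^{j-1}\log(Cj^2)+\theta^K\log(1+R_0/B).
\]
The series converges, and $R_0/B\le L^2n$. Hence $R_K\lesssim n^{\theta^K}B$. If $K\ge(d+1)\log\log n$, then $\theta^K\le e^{-K/(d+1)}\le1/\log n$, and so $n^{\theta^K}\le e$. \qed

\subsection{Proof of Theorem \ref{t:poly}}

We use only the last $K_0=d+\lceil1/(\alpha-1)\rceil$ iterations, in which $j\lesssim1$. Put
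\[
\gamma=\frac{2\alpha}{2\alpha+d},\qquad\gamma_*=\frac{2\alpha}{2\alpha+s},\qquad\vartheta=\min\Bigl(1,\frac{\alpha(d-s)}{2\alpha+d}\Bigr).
\]
If $a>a_0$, the candidate with $\lambda=0$ and $\rho=n^{1/(2\alpha+d)}$ has risk $\lesssim\Delta^2+n^{-\gamma}$. If $a\le a_0$, take
\[
\lambda=\min\bigl(\lambda_n,\ (n/a^{d-s})^{1/(2\alpha+d)}\bigr),\qquad\rho=\max(1,\lambda a)\le\lambda .
\]
Then $\delta/\rho\lesssim1/\lambda$ and $v\lesssim(\lambda^s+\lambda^da^{d-s})/n\le2\lambda^{-2\alpha}$. By Proposition \ref{p:forest}(i), the risk is
\[
\lesssim\Delta^2+\lambda^{-2\alpha}\le B+n^{-\gamma}a^{2\vartheta}.
\]
In both cases the risk is $\lesssim B+n^{-\gamma}\min(1,a^{2\vartheta})$. Jensen's inequality gives
\begin{equation}\label{e:rec}
R_k\lesssim B+n^{-\gamma}\min\bigl(1,(R_{k-1}+B)^\vartheta\bigr).
\end{equation}

Let $\nu=\gamma-(1-\vartheta)\gamma_*$. If $\vartheta=1$, then $\nu=\gamma$. If $\vartheta<1$, then $\vartheta\gamma_*=\alpha(\gamma_*-\gamma)$, so $\nu=(\alpha-1)(\gamma_*-\gamma)$. In both cases $\nu\ge0$. Since $B\ge n^{-\gamma_*}$, this implies $n^{-\gamma}B^\vartheta\le B$. Induction in \eqref{e:rec} now shows that, for $1\le i\le K_0$,
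\[
R_{K-K_0+i}\lesssim B+n^{-\gamma_i},\qquad\text{where }\gamma_1=\gamma,\quad\gamma_{i+1}=\gamma+\vartheta\gamma_i .
\]
The sequence $\gamma_i$ is nondecreasing, and $\gamma_{i+1}-\gamma_i\ge\nu$ as long as $\gamma_i\le\gamma_*$. If $\vartheta=1$, it reaches $\gamma_*$ by $i=d$, because $d\gamma\ge\gamma_*$. If $\vartheta<1$, it does so by $i=1+\lceil1/(\alpha-1)\rceil$. Thus $\gamma_{K_0}\ge\gamma_*$ and $R_K\lesssim B$.

\paragraph{Running time.}
Each set $\Phi Q$ lies in a cube of side $I=n^{O(1)}$. Grow each tree on this cube lazily, sampling the split of a node only when a point first reaches it. This does not change the law of the tree. By (M2) and scaling, at time $\tau$ the cell containing a fixed point is split at expected rate at most $2d\min(I,2/\tau)$. Integrating over $\tau\in[0,1]$ shows that the point has expected depth $O(\log n)$.

Each leaf stores sufficient statistics of constant size, from which a prediction costs $O(1)$ operations. There are $O(M\log^4n)$ trees in all, and at most $O(n\log n)$ training, validation and probe points are sent through each. These points are independent of that tree's partition. Summing the costs over all trees, selected or not, gives $Mn(\log n)^{O(1)}$. \qed

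\section{Proof of Corollary \ref{c:egop}}\label{app:egop}

Put $\varphi=\hat f-f$ on $Q$ and $r=\|\varphi\|_\mu$. Theorem \ref{t:const} gives $\EE r^2\lesssim t^{2+2\beta}$. Let $\omega=p1_{Q_t}$ and $z=\nabla_t\hat f-\nabla f$. Then
\[
\EE[\widetilde H\mid\hat f]-H=\int\nabla f\nabla f^T(\omega-p)+\int zz^T\omega+\int(z\nabla f^T+\nabla fz^T)\,\omega .
\]
The first term is $O(t)$. The second is $O(t^{2\beta}+r^2/t^2)$, by \eqref{e:smooth} and \eqref{e:Dbound}.

For the third term, fix coordinates $j,k$ and put $\psi=\omega\,\partial_kf$. The function $\omega$ is bounded, and $\|\omega(\cdot+u)-\omega\|_{L^1}\lesssim|u|$ by Assumption \ref{a:BV}. Since $\beta\le1/2$, for $|u|\lesssim t$ we obtain
\[
\|\psi(\cdot+u)-\psi\|_{L^1}+\|\psi(\cdot+u)-\psi\|_{L^2}\lesssim t^\beta .
\]
Split $z=(\nabla_tf-\nabla f)+\nabla_t\varphi$. By \eqref{e:smooth} and the symmetry of $U$,
\[
\int(\nabla_tf-\nabla f)_j\,\psi=-\frac12\,\EE\int\bigl(\partial_jf(x+U)-\partial_jf(x)\bigr)\bigl(\psi(x+U)-\psi(x)\bigr)\dint x=O(t^{2\beta}).
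\]
Moving the difference quotient from $\varphi$ onto $\psi$ and using Cauchy--Schwarz gives
\[
\int(\nabla_t\varphi)_j\,\psi=\EE_U\int_Q\varphi(y)\,\frac{\psi(y-U^{(j)}-te_j)-\psi(y-U^{(j)}+te_j)}{2t}\dint y=O(rt^{\beta-1}).
\]
All three terms therefore have expected norm $O(t^{2\beta})$.

It remains to bound the sampling error. Each coordinate of $D_i'$ is at most $L/t$ in absolute value, and $\EE[|D_i|^21\{x_i\in Q_t\}\mid\hat f]\lesssim1+r^2/t^2$ by \eqref{e:Dbound}. Hence
\[
\EE\bigl\|\widetilde H-\EE[\widetilde H\mid\hat f]\bigr\|\lesssim\frac1{t\sqrt n}=t^{\beta+s/2}\le t^{2\beta}.
\]
Since $t^{2\beta}=n^{-2\beta/(s+2+2\beta)}$, the corollary follows. \qed

\section{Proofs of Proposition \ref{p:minimax} and Proposition \ref{p:SQ}}\label{app:lower}

\begin{proof}[Proof of Proposition \ref{p:minimax}]
Let $S=\operatorname{span}(e_1,\dots,e_s)$ and $g_1(x)=c_1\sum_{j\le s}\cos(2\pi x_j)$. Choose $c_1>0$ so that $g_1$ satisfies Definition \ref{d:class}(ii) with $L/2$ in place of $L$. We have $G_0(g_1)=2\pi^2c_1^2P_S$.

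For $\kappa\le\pi^2c_1^2$, the class therefore contains $g_1(x)+h(x_1,\dots,x_s)$ for every $h$ in a small enough ball of the H\"older space of order $\alpha$ on $\RR^s$. The function $g_1$ is known, and the last $d-s$ inputs are independent of everything else. Estimating $f$ is thus at least as hard as estimating $h$ in the $s$-variate model with uniform design and Gaussian noise. The minimax risk of that problem is at least of order $n^{-2\alpha/(2\alpha+s)}$ \citep{Stone}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:SQ}]
Let $N=\lceil(4q/\tau^2)^{1/(2\alpha+d)}\rceil\ge2$ and $a=c_1N^{-\alpha}$. For $u\in\{1,\dots,N\}^d$, put
\[
f_u(x)=a\cos(2\pi\langle u,x\rangle).
\]
For a small enough $c_1\le1$ depending on $d,\alpha,L$, each $f_u$ lies in $\cF(1,\alpha,L,\kappa)$ for some $\kappa>0$. Each is also the regression function of a response $Y\in\{-1,1\}$. These functions are orthogonal, with $\|f_u\|_\mu^2=a^2/2$.

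Write a query as $\phi(x,y)=\phi_0(x)+y\phi_1(x)$, so that $|\phi_1|\le1$. Under $f_u$, its mean is $\int_Q\phi_0+\int_Qf_u\phi_1$. Let the oracle answer $\int_Q\phi_0$ whenever this is admissible, and the true mean otherwise. By Bessel's inequality, the first answer is inadmissible for at most $a^2/(2\tau^2)$ values of $u$.

Fix the randomness of the algorithm, and consider the run in which every answer is $\int_Q\phi_0$. The actual run coincides with it for all but at most $qa^2/(2\tau^2)\le N^d/8$ values of $u$. Distinct $f_u$ are at distance $a$, so the output of this run is at distance less than $a/2$ from at most one of them. As $N^d\ge2$, the squared error is at least $a^2/4$ for at least $3/8$ of the values of $u$. Averaging over the randomness, some $u$ has risk at least $3a^2/32$, which is the stated bound.
\end{proof}

\end{document}
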